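\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{mainThm}{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{AppLem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\tH}{\widetilde{\mathcal H}}\newcommand{\tW}{\widetilde W}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SO}{\operatorname{SO}}
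\newcommand{\Or}{\operatorname{O}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\new}{\mathrm{new}}\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ibukiyama's correspondence in every odd rank]{Ibukiyama's correspondence for definite lattices of every odd rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hecke module of algebraic modular forms attached to any positive definite even lattice of odd rank $2n+1$ with cyclic discriminant group. For every weight and every Arthur parameter, tempered or not, we give closed formulas for the multiplicity and for the traces of the Atkin--Lehner involutions. The case of rank five and squarefree level contains the Jacquet--Langlands correspondence for paramodular forms conjectured by Ibukiyama and proved by van Hoften. The proof computes all endoscopic transfers of the level subgroups, using the local Gross--Prasad conjecture, the doubling method and newforms for $\GL_{2n}$.
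\end{abstract}
\maketitle

\section{Introduction}
This paper is about algebraic modular forms on positive definite lattices of odd rank with cyclic discriminant group. Our main result (Theorem \ref{main}) decomposes these spaces completely, in every rank, level and weight, non-tempered forms included. As an application (Theorem \ref{siegel}) we extend the correspondence for paramodular forms of \cite{vH}. The main technical results (Propositions \ref{transfer} and \ref{arthur}) evaluate the endoscopic transfers of the level subgroups on all local Arthur parameters.

\subsection{Ibukiyama's correspondence}
Write $S_{k,j}[K(N)]$ for the Siegel cusp forms of genus two, weight $\operatorname{Sym}^k\otimes\det^j$ and paramodular level $N$. Let $j\ge3$, let $N$ be squarefree and let $p\mid N$. Van Hoften \cite[Theorem 2]{vH} constructs a Hecke-equivariant injection
\begin{equation}\label{vh}
S_{k,j}[K(N)]^{p\text{-}\new}\hookrightarrow \cA_{k,j}[K_2(N)]
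\end{equation}
into a space of algebraic modular forms on a definite inner form of $\operatorname{GSp}_4$. For $N=p$ he shows that a complement is spanned by lifts of elliptic modular forms and by constants. This had been conjectured by Ibukiyama \cite{Ibu}.

R\"osner and Weissauer \cite{RW} obtain a general transfer between these groups from the trace formula. Dummigan, Pacetti, Rama and Tornar\'ia \cite{DPRT} use it to allow every $N$ with $p\parallel N$. They also identify the target of \eqref{vh} with modular forms on a lattice of rank five with cyclic discriminant group. Eichler's correspondence is the analogous statement in rank three. One is therefore led to ask for the decomposition of these spaces in every odd rank. As the rank grows the lifts become the main issue, since in small weight they often fill the whole space.

\subsection{Lattices of odd rank}
Let $n\ge1$, and let $L$ be a positive definite even lattice of rank $2n+1$ with $L^\vee/L\cong\Z/2N\Z$. For $p\mid N$, the quotient of $L/pL$ by its radical is a quadratic space of dimension $2n$. We put $\nu_p=1$ if it is split and $\nu_p=-1$ otherwise. We put $\nu_p=1$ for $p\nmid N$, and $\nu(M)=\prod_p\nu_p^{v_p(M)}$. A lattice with given $N$ and given signs exists if and only if
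\begin{equation}\label{exist}
\nu(N)=(-1)^{n(n+1)/2}.
\end{equation}
Let $\cA_\lambda(L)$ be the space of algebraic modular forms on $\SO(L\otimes\Q)$ of weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, with level the discriminant kernel of $L$ (Section \ref{sec:amf}). It carries Hecke operators at the primes not dividing $N$, and Atkin--Lehner involutions $w_p$ for $p\mid N$.

By \cite{Art,Ish} we have $\cA_\lambda(L)=\bigoplus_\psi\cA_\lambda(L)_\psi$. Here $\psi=\boxplus_{i\in I}\tau_i[d_i]$ runs over the Arthur parameters with infinitesimal character $\{\pm x_1,\dots,\pm x_n\}$, where $x_l=\lambda_l+n-l+\frac12$. Thus $\tau_i$ is a self-dual cuspidal representation of $\GL_{n_i}$ over $\Q$, symplectic for odd $d_i$ and orthogonal for even $d_i$, and $\sum n_id_i=2n$. Let $M_i$ be the conductor of $\tau_i$. Let $I_i$ be the set of $l$ such that $x_l$ belongs to the infinitesimal character of $\tau_i[d_i]$. Put
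\[
M=\prod_iM_i,\qquad \eta_i=\prod_{l\in I_i}(-1)^{n+1-l},\qquad
\eps_i=\prod_{i'\ne i}\eps(\tfrac12,\tau_i\times\tau_{i'})^{\min(d_i,d_{i'})}.
\]
Finally put $\delta=\sum_in_i(d_i-1)$ and $b=n-1-\lfloor\delta/2\rfloor$, and for a sign $\nu$ define
\[
P_\psi^{\nu}(t)=\frac1{(1-t)(1-\nu t)(1-t^2)^b}\quad(\delta\text{ even}),\qquad
P_\psi^{\nu}(t)=\frac1{(1-t)(1-t^2)^b}\quad(\delta\text{ odd}).
\]
We write $[t^m]P$ for the coefficient of $t^m$ in $P$.

\begin{mainThm}\label{main}
The space $\cA_\lambda(L)_\psi$ is zero unless the following conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $M_i=1$ whenever $d_i>1$;
\item $M$ divides $N$;
\item $\nu(M_i)=\eta_i\eps_i$ whenever $n_i$ is even.
\end{enumerate}
If they hold, then
\[
\dim\cA_\lambda(L)_\psi=\prod_{p\mid N}[t^{v_p(N/M)}]\,P_\psi^{\nu_p}(t).
\]
The trace of $\prod_{p\in S}w_p$ is given by the same product, with the factor at each $p\in S$ replaced by
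\[
\nu_p^{v_p(M)}\cdot\prod_{d_i=1}\eps(\tfrac12,\tau_{i,p})\cdot[t^{v_p(N/M)}]\,P^{-1}_\psi(t).
\]
\end{mainThm}

In the last formula $P_\psi^{-1}$ is the series attached to the sign $\nu=-1$. In particular, every symplectic cuspidal representation of $\GL_{2n}$ of conductor $N$ with the given infinitesimal character occurs exactly once, for every $L$ as above. If $n\equiv0,3\bmod4$, such a lattice exists for every $N$.

\begin{Rem}
For $N=1$ this is the multiplicity formula used by Chenevier--Renard and Chenevier--Lannes \cite{CR,CL}, and proved by Ta\"ibi \cite{Tai}. Ta\"ibi's theorem requires the group to be quasi-split at all finite places. Ishimoto \cite{Ish} removes this assumption when all $d_i=1$. Neither result says which ramified representations have vectors of a given level. Our proof does not need Arthur packets for non-split $p$-adic groups. Like these works, it rests on \cite{Art}, whose outstanding inputs are supplied by the preprints \cite{AGIKMS,HD}.
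\end{Rem}

\begin{Rem}
Take $L=D_{15}$ and $\lambda=0$, so that $N=2$ and $\nu_2=1$. Let $g\in S_{14}[\Gamma_0(2)]$ be the newform of root number $-1$, and let $h$ be the newform in $S_8[\Gamma_0(2)]$. The theorem gives multiplicity one, and $w_2=1$, for
\[
[14],\quad g\boxplus[12],\quad g\boxplus\Delta\boxplus[10],\quad\Delta[3]\boxplus[8],\quad\Delta[3]\boxplus h\boxplus[6].
\]
This agrees with the class number of $D_{15}$, whose genus consists of the even sublattices of the five unimodular lattices of rank $15$.
\end{Rem}

\subsection{Paramodular forms}
Let $S_w[M]$ be the space of elliptic newforms of weight $w$ for $\Gamma_0(M)$, and let $S_w[M]^{\pm}$ be its part of root number $\pm1$. Let $S_{k,j}[M]$ be the span of the paramodular newforms of general type and level $M$. Define multiplicative functions $\mu$ and $\mu'$ by
\[
\sum_{i\ge0}\mu(p^i)t^i=\frac1{(1-t)(1-\nu_pt)(1-t^2)},\qquad \mu'(p^i)=\lfloor i/2\rfloor+1.
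\]

\begin{mainThm}\label{siegel}
Let $k\ge0$ be even and let $j\ge3$.
\begin{enumerate}[label=(\arabic*)]
\item Let $L$ have rank five and let $\lambda=(j-3+\frac k2,\frac k2)$. As a module for the Hecke operators away from $N$, the space $\cA_\lambda(L)$ is the direct sum of
\[
\bigoplus_{M\mid N}S_{k,j}[M]^{\oplus\mu(N/M)}\quad\text{and}\quad
\bigoplus_{\substack{M_1M_2\mid N\\ \nu(M_1)=1,\ \nu(M_2)=-1}}\bigl(S_{2j+k-2}[M_1]\otimes S_{k+2}[M_2]\bigr)^{\oplus\mu(N/M_1M_2)},
\]
of $\bigoplus_{M\mid N}(S_{2j-2}[M]^{\nu(M)})^{\oplus\mu'(N/M)}$ if $k=0$, and of the constants if $(k,j)=(0,3)$.
\item Suppose that $v_p(N)$ is odd, that $\nu_p=-1$, and that all other signs are $1$. Then $S_{k,j}[K(N)]^{p\text{-}\new}$ embeds into the space in (1).
\item Let $N_1,N_2\ge1$ be arbitrary, and let $w$ be even with $k+2<w<2j+k-2$. Let $L$ have rank seven, $N=N_1N_2$ and all signs $1$. Then every eigensystem in $S_{k,j}[N_1]\otimes S_w[N_2]$ occurs exactly once in $\cA_\lambda(L)$, where $\lambda=(j-4+\frac k2,\frac w2-2,\frac k2)$.
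\end{enumerate}
\end{mainThm}

\begin{Rem}
Part (1) shows that every eigensystem is that of the constants, or is of general, Yoshida or Saito--Kurokawa type. This is conjectured in \cite[\S2]{ALRTV}, where the tables in non-squarefree level depend on it. By \eqref{exist} there is no lattice of rank five when $N$ is a square. Part (3) reaches square levels for $j\ge4$, but not for $j=3$. Our isomorphisms are abstract: unlike \cite{vH}, we do not realise them geometrically.
\end{Rem}

\begin{Rem}
The proof starts from a newform theory for tempered representations (Proposition \ref{tempered}). For $\nu=1$ this is the theory conjectured by Gross \cite{Gross}. It is due to Roberts and Schmidt \cite{RS} when $n=2$. Tsai \cite{Tsai} treats supercuspidal representations, and Cheng \cite{Ch1,Ch2} proves uniqueness and reduces existence to the supercuspidal case. We claim no priority for $\nu=1$. We include this case because we need the oldforms as well, and one argument handles both signs.

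The use of the Gross--Prasad conjecture and of twisted endoscopy in newform theory goes back to Atobe, Oi and Yasuda \cite{AOY}. Twisted traces on oldforms of generic representations of general linear groups appear in \cite{AOY,DG}. The relation between the integrals $Z$ and $\Theta$ below is modelled on work of Murase and Sugano \cite{MS} on maximal lattices.
\end{Rem}

\subsection{Overview of the paper}
Section \ref{sec:prelim} introduces the level subgroups and recalls the endoscopic classification. Section \ref{sec:temp} counts fixed vectors in tempered representations. It does so by showing that the fixed vectors of all levels together form a free module over a spherical Hecke algebra of $\Or_{2n+2}$. Section \ref{sec:arthur} passes to Arthur parameters, and Section \ref{sec:proofs} proves the two theorems. The appendix records a standard fact about $\gamma$-factors.

\section{Lattices and automorphic forms}\label{sec:prelim}

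\subsection{Levels}
Let $F$ be a finite extension of $\Q_p$, where $p=2$ is allowed. Let $\oo$ be its ring of integers, $\varpi$ a uniformiser and $q$ the order of the residue field. For a quadratic form $Q$ we put $(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice is \emph{even} if $Q$ is integral on it, and \emph{unimodular} if it is even and self-dual.

There are two unimodular lattices $U^\nu$ of rank $2n$, indexed by $\nu=\pm1$, and $U^{1}$ is the split one. Up to scaling $Q$ by a unit, an even lattice of rank $2n+1$ with cyclic discriminant module is
\[
L_m^\nu=U^\nu\perp\oo e,\qquad Q(e)=\varpi^m,\quad m\ge0.
\]
The group $G^\nu_m=\SO(L_m^\nu\otimes F)$ is split if and only if $\nu^m=1$, so its Kottwitz sign is $\nu^m$.

Let $O_m^\nu$ be the kernel of the action of $\Or(L_m^\nu)$ on the discriminant module, and put $K_m^\nu=O_m^\nu\cap G_m^\nu$. Choose $w_m\in G^\nu_m$ with $-w_m\in O_m^\nu$. Then $\SO(L^\nu_m)=K_m^\nu\cup w_mK_m^\nu$, and $w_m$ acts as an involution on $K_m^\nu$-fixed vectors. The group $K^\nu_0$ is hyperspecial and contains $w_0$. For $n=2$, the group $K_m^{1}$ is the image of the paramodular group of level $\varpi^m$, and $K^{-1}_1$ is the image of the group $K_2$ of \cite{vH}; see \cite{DPRT}.

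\subsection{The local Langlands correspondence}
A \emph{parameter} is a semisimple symplectic representation $\phi$ of $W_F\times\operatorname{SL}_2(\C)$ of dimension $2n$. We write $c(\phi)$ for its conductor exponent and $\eps(\phi)=\pm1$ for its root number. Local factors are taken with respect to an additive character of conductor $\oo$.

Let $\phi$ be tempered. By \cite{Art,Ish} it has a packet consisting of tempered representations of the split and the non-split $\SO_{2n+1}(F)$. The members $\pi$ correspond bijectively to the characters $\langle\,\cdot\,,\pi\rangle$ of the component group of the centraliser of $\phi$. Every component contains an element $s$ with $s^2=1$, and we write $\phi=\phi^+\oplus\phi^-$ for the eigenspaces of $s$. We let $\pi_\phi^\nu$ be the member with
\[
\langle s,\pi^\nu_\phi\rangle=\nu^{c(\phi^-)}.
\]

For any parameter $\phi$, let $\Sigma_\phi$ be the stable standard character of the split group. Let $H=\SO_{2n^++1}\times\SO_{2n^-+1}$ be the endoscopic group attached to $s$, where $2n^\pm=\dim\phi^\pm$ may be zero. For tempered $\phi$, the transfer $f^H$ of a function $f$ on $G_m^\nu$ satisfies
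\begin{equation}\label{ecr}
(\Sigma_{\phi^+}\otimes\Sigma_{\phi^-})(f^H)=\nu^m\sum_\pi\langle s,\pi\rangle\tr\pi(f),
\end{equation}
where $\pi$ runs over the members of the packet that live on $G_m^\nu$.

Let $\rho_\phi$ be the standard module of $\GL_{2n}(F)$ with parameter $\phi$. Let the pinned outer automorphism $\theta$ act on $\rho_\phi$ so as to fix the Whittaker functional. This also normalises the action of $\theta$ on the Langlands quotient. The twisted transfer of $\Sigma_\phi$ is the twisted character of $\rho_\phi$.

A local Arthur parameter $\psi$ has a stable character $\Sigma_\psi$. It is the linear combination of the $\Sigma_\phi$ whose twisted transfer is the twisted character of the associated unitary representation $\pi_\psi$ of $\GL_{2n}(F)$ \cite[\S2.2]{Art}.

\subsection{Algebraic modular forms}\label{sec:amf}
Let $L$ be as in the introduction and put $G=\SO(L\otimes\Q)$. The compact group $G(\R)$ has Kottwitz sign $(-1)^{n(n+1)/2}$, so \eqref{exist} is the product formula for quadratic spaces. Let $V_\lambda$ be the representation of highest weight $\lambda$ and put $K(L)=\prod_pK^{\nu_p}_{v_p(N)}$. Then
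\[
\cA_\lambda(L)=\operatorname{Hom}_{G(\R)}\bigl(V_\lambda,L^2(G(\Q)\backslash G(\mathbb A))\bigr)^{K(L)}.
\]

\subsection{Arthur's classification}
By \cite{Ish}, the space $L^2(G(\Q)\backslash G(\mathbb A))$ is a direct sum of subspaces $L^2_\psi$. These are cut out by the infinitesimal character and by almost all Satake parameters of the discrete parameters $\psi=\boxplus_{i\in I}\tau_i[d_i]$.

Let $\cS_\psi=\{\pm1\}^I$ and $s_\psi=((-1)^{d_i-1})_i$. Let $\eps_\psi$ and $\eta$ be the characters of $\cS_\psi$ taking the values $\eps_i$ and $\eta_i$ on the $i$-th generator. An element $s\in\cS_\psi$ gives a decomposition $\psi=\psi^+\boxplus\psi^-$ and an endoscopic group $H$. The stabilisation of the trace formula for $G$ and Arthur's stable multiplicity formula for the split groups $H$ \cite[Theorem 4.1.2, Lemma 4.4.1]{Art} give
\begin{equation}\label{stf}
\tr(f\mid L^2_\psi)=\frac1{|\cS_\psi|}\sum_{s\in\cS_\psi}\eps_\psi(ss_\psi)\prod_v(\Sigma_{\psi_v^+}\otimes\Sigma_{\psi_v^-})(f_v^H).
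\end{equation}
The terms for $s$ and $-s$ are equal. This identity, for which see \cite[\S4]{Tai}, involves no packets for $G$.

Let $f_\infty$ have trace $1$ on $V_\lambda$ and trace $0$ on the other irreducible representations. By \cite{AMR}, the archimedean stable characters in \eqref{stf} are those of Adams and Johnson. The Adams--Johnson packet of $G(\R)$ is $\{V_\lambda\}$, with character $\eta$ (\cite[Appendix A]{CR}, \cite[\S3.2]{Tai}). Hence
\begin{equation}\label{arch}
(\Sigma_{\psi_\infty^+}\otimes\Sigma_{\psi_\infty^-})(f_\infty^H)=(-1)^{n(n+1)/2}\,\eta(ss_\psi).
\end{equation}
Finally, each $\tau_i$ is self-dual and is regular algebraic up to a twist. It is therefore tempered at all primes, by \cite{Car} and quadratic base change.

\section{Fixed vectors in tempered representations}\label{sec:temp}

\subsection{Statement of the main result}
We set $\pi^{K_m^\nu}=0$ if $\pi$ is not a representation of $G^\nu_m$, and we put
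\[
E_\nu(t)=\frac1{(1-t)(1-\nu t)(1-t^2)^{n-1}}.
\]

\begin{Prop}\label{tempered}
Let $\pi$ belong to the packet of a tempered parameter $\phi$ of conductor exponent $c$. If $\pi\neq\pi_\phi^\nu$, then $\pi^{K_m^\nu}=0$ for all $m$. If $\pi=\pi^\nu_\phi$, then
\[
\sum_m\dim\pi^{K_m^\nu}\,t^m=t^cE_\nu(t),\qquad
\sum_m\tr(w_m\mid\pi^{K_m^\nu})\,t^m=\frac{\eps(\phi)(\nu t)^c}{(1-t^2)^n}.
\]
\end{Prop}

We drop $\nu$ from the notation. Fix $m_0\in\{0,1\}$ such that $\pi$ is a representation of $G_{m_0}$, and put
\[
W=U\otimes F,\qquad V=W\perp Fe,\qquad\tW=V\perp Fe',\qquad Q(e)=-Q(e')=\varpi^{m_0}.
\]
Fix a sign $\kappa$, and extend $\pi$ to $\Or(V)$ by letting $-1$ act by $\kappa$. Then $\pi^{O_m}$ is the $\kappa$-eigenspace of $w_m$ on $\pi^{K_m}$.

Let $\cX$ and $\cY$ be the sets of unimodular lattices in $\tW$ and in $W$. The vector $u=-(e+e')/2Q(e)$ is isotropic and satisfies $(u,e')=1$. For $k\ge0$ put
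\[
\Lambda_k=U\perp(\oo\varpi^{-k}u+\oo\varpi^ke')\in\cX.
\]
By Witt's theorem over local rings \cite[\S4]{Kne}, the isometry group of a unimodular lattice is transitive on primitive vectors of given length. So the $\Or(V)$-orbit of $\Lambda\in\cX$ is determined by $\Lambda\cap Fe'$, and the $\Lambda_k$ represent the orbits.

We have $\Lambda_k\cap V=L_{m_0+2k}$. The lattice $\Lambda_k$ is obtained by gluing $L_{m_0+2k}$ and $\oo\varpi^ke'$ along their discriminant modules, so its stabiliser in $\Or(V)$ is $O_{m_0+2k}$. Taking coinvariants, we obtain
\[
\cM:=(\C[\cX]\otimes\pi)_{\Or(V)}=\bigoplus_{k\ge0}\Lambda_k\otimes\pi^{O_{m_0+2k}},\qquad
\cN:=(\C[\cY]\otimes\pi)_{\Or(W)}=U\otimes\pi^{\Or(U)}.
\]
The \emph{degree} of $\xi\in\cM$ is the largest $k$ at which it has a nonzero component.

Let $r$ be the Witt index of $\tW$. It is $n+1$ if $\nu=1$, and $n$ if $\nu=-1$. With $y_i=X_i+X_i^{-1}$, the Satake isomorphism gives
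\[
\tH:=\operatorname{End}_{\Or(\tW)}\C[\cX]=\C[y_1,\dots,y_r]^{S_r},\qquad
\cH:=\operatorname{End}_{\Or(W)}\C[\cY]=\C[y_2,\dots,y_r]^{S_{r-1}}.
\]
These rings act on $\cM$ and $\cN$ respectively. We write $X=X_1=q^{-s}$, so that $\tH\subset\cH[X^{\pm1}]$. The \emph{degree} of $T\in\tH$ is its degree in $y_1$. This equals its total degree in the elementary symmetric functions. A character of $\cH$ is \emph{tempered} if all $|X_i|=1$.

For $\Lambda\in\cX$, define $a(\Lambda)\in\Z$ by $\Lambda\cap Fu=\oo\varpi^{a(\Lambda)}u$. Let $\Lambda^\flat\in\cY$ be the image of $\Lambda\cap u^\perp$ in $u^\perp/Fu=W$. For $U_1,U_2\in\cY$, let $d(U_1,U_2)$ be the length of $U_1/(U_1\cap U_2)$. Put $Y=q^{-n}X$, and let $B\in1+X\cH[[X]]$ be the operator $U_1\mapsto\sum_{U_2}Y^{d(U_1,U_2)}U_2$. We define
\[
\Theta(\Lambda\otimes v)=\int_{\Or(W)\backslash\Or(V)}Y^{a(g\Lambda)}\,(g\Lambda)^\flat\otimes gv\,dg,\qquad Z=B\Theta.
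\]
The proposition will follow from four lemmas.

\begin{Lem}\label{lemA}
The integral defines an $\tH$-linear map $\Theta:\cM\to\cN((X))$. If $\xi$ has degree $k$ and top component $\Lambda_k\otimes v$, then the lowest term of $\Theta(\xi)$ is a positive multiple of $X^{-k}\,U\otimes v$. The modules $\cN$ and $\cM$ are torsion-free, and $\deg(T\xi)=\deg T+\deg\xi$.
\end{Lem}

\begin{Lem}\label{lemB}
\begin{enumerate}[label=(\arabic*)]
\item The series $Z(\xi)$ lies in $\cN\otimes\C(X)$ and has no pole in $0<|X|\le1$. In this region $Z(\Lambda_k\otimes v)=U\otimes\int_{\Or(V)}f(g)\,gv\,dg$, where $f$ is bi-invariant under $O_{m_0+2k}$ and is positive when $X=1$.
\item There is $C\in\C(X)^\times$, independent of $\pi$, $\kappa$ and $\xi$, such that
\[
Z(\xi)(X^{-1})=\kappa\,C(X)\,\gamma(s+\tfrac12,\phi)\,Z(\xi)(X).
\]
\item If $\chi$ is a tempered character of $\cH$, then $\chi(B)$ is rational, without zeros or poles in $|X|\le1$.
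\end{enumerate}
\end{Lem}

\begin{Lem}\label{lemC}
If $\pi\ne\pi^\nu_\phi$, then $\cM=0$. Suppose that $\pi=\pi_\phi^\nu$. If $\nu=1$, then $\cM$ is free of rank one for all $m_0$ and $\kappa$. If $\nu=-1$, then $\cM$ is free of rank one for one value of $\kappa$, and zero for the other.
\end{Lem}

\begin{Lem}\label{lemD}
Let $\xi_0$ be a basis of $\cM$, of degree $k_0$. There is a linear form $\ell$ on $\cN$ such that $\ell Z(\xi_0)$ has order $-k_0$ at $X=0$ and has no zeros in $0<|X|\le1$, except possibly for simple zeros at $X=\pm1$ when $\nu=1$.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{tempered}]
The vanishing follows from Lemma \ref{lemC}. Suppose that $\cM$ has a basis $\xi_0$ of degree $k_0$. Since degrees add, we have
\begin{equation}\label{hilb}
\sum_{m\equiv m_0\,(2)}\dim\pi^{O_m}\,t^m=\frac{t^{m_0+2k_0}}{(1-t^2)^r}.
\end{equation}
It remains to find $k_0$ and $\kappa$.

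As $\phi$ is tempered, $L(s+\frac12,\phi)$ has no zeros or poles in $|X|\le1$. By Lemmas \ref{lemB} and \ref{lemD} we can write
\[
\ell Z(\xi_0)=L(s+\tfrac12,\phi)\,X^{-k_0}(1-X)^\alpha(1+X)^\beta h(X).
\]
Here $h$ has no zeros or poles in $|X|\le1$, and $\alpha,\beta\in\{0,1\}$ both vanish if $\nu=-1$. Since $\gamma(s+\frac12,\phi)=\eps(\phi)X^cL(\frac12-s,\phi)/L(\frac12+s,\phi)$, the functional equation reads
\[
C(X)=\kappa\,\eps(\phi)(-1)^\alpha X^{2k_0-\alpha-\beta-c}\,h(X^{-1})/h(X).
\]
Let $\omega$ be the winding number of $C$ along the unit circle. Then
\begin{equation}\label{star}
2k_0=c+\alpha+\beta+\omega,\qquad(-1)^\alpha=\kappa\,\eps(\phi)\,C(1).
\end{equation}

We claim that $\omega=-m_0$ and $C(1)=\nu^{m_0}$. Neither number depends on $\pi$ or $\kappa$, so we may compute them on an example. Let $\pi_0$ be the normalised induction of the trivial character of a minimal parabolic subgroup $P_0$ of $\SO(V)$. It contains a nonnegative function $v_0\neq0$ fixed by $\SO(L_{m_0})$. Thus some constituent has $k_0=0$ for $\kappa=1$.

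If $\nu=-1$, this constituent has $c=m_0$ and $\eps(\phi)=(-1)^{m_0}$, and the claim follows from \eqref{star}.

If $\nu=1$, then $\pi_0$ is irreducible, with $c=0$ and $\eps(\phi)=1$. First take $\kappa=1$. By \eqref{hilb}, the vector $v_0$ spans $\pi_0^{O_{m_0}}$. The integral in Lemma \ref{lemB}(1) therefore multiplies $v_0$ by a scalar. At $X=1$ this scalar is positive, because $\langle gv_0,v_0\rangle\ge0$. Hence $\alpha=0$, $C(1)=1$ and $\omega\in\{0,-1\}$.

Next take $\kappa=-1$. Then \eqref{star} gives $\alpha=1$, and it shows that $k_0=0$ if and only if $\omega=-1$. If $m_0=0$, then $k_0>0$ because $w_0\in K_0$. If $m_0=1$, the spinor norm has odd valuation on $w_1K_1$ and even valuation on compact subgroups of $P_0$. So $P_0\cap\SO(L_1)\subset K_1$, and $P_0\SO(L_1)$ supports a $K_1$-fixed vector on which $w_1=-1$. Thus $k_0=0$ in this case. This proves the claim.

For general $\pi$ we now have
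\[
m_0+2k_0=c+\alpha+\beta,\qquad \kappa=(-1)^\alpha\nu^{m_0}\eps(\phi).
\]
For $\nu=-1$, the proposition follows at once from \eqref{hilb}. For $\nu=1$, the pair $(\alpha,\beta)$ runs through $\{0,1\}^2$ as $m_0$ and $\kappa$ vary. Summing \eqref{hilb} gives $t^c(1+t)^2/(1-t^2)^{n+1}$ for the dimensions and $\eps(\phi)t^c(1-t)(1+t)/(1-t^2)^{n+1}$ for the traces.
\end{proof}

\subsection{Proof of Lemma \ref{lemA}}
The map $g\mapsto g^{-1}e$ identifies $\Or(W)\backslash\Or(V)$ with a closed quadric in $V$. The condition $a(g\Lambda)\le a$ means that $g^{-1}u\in\varpi^{-a}\Lambda$, so it defines a compact subset of this quadric.

The lattice $g\Lambda_k$ contains $\varpi^ke'$. Pairing with this vector shows that $a(g\Lambda_k)\ge-k$. Equality holds exactly when $g\Lambda_k$ contains the unimodular plane $\oo\varpi^{-k}u+\oo\varpi^ke'$, that is, when $g\in\Or(W)O_{m_0+2k}$. So $\Theta$ is well defined and has the stated lowest term.

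Let $P\subset\Or(\tW)$ be the stabiliser of $Fu$. The map $\Lambda\mapsto Y^{a(\Lambda)}\Lambda^\flat$ is the projection of $\C[\cX]$ onto its Jacquet module $\C[\cY][X^{\pm1}]$ along $P$. It is $\tH$-linear by the definition of the Satake transform, and hence so is $\Theta$.

Let $v\in\pi^{\Or(U)}$. We claim that $h\mapsto\langle hv,v\rangle$ is square-integrable on $\Or(W)$. Consider the double coset of a cocharacter $\mu=(\mu_i)$ with all $\mu_i\ge0$, and put $|\mu|=\sum\mu_i$. The sums of positive roots of $\SO(V)$ and $\SO(W)$ differ by $|\mu|$ on $\mu$. By Harish-Chandra's bound for tempered matrix coefficients, the double coset contributes at most $q^{-|\mu|}$ times a polynomial in $|\mu|$. This proves the claim.

The spherical Plancherel measure is absolutely continuous. So a nonzero element of $\cH$ kills no nonzero bi-invariant $L^2$ function, and $\cN$ is torsion-free. Finally, a nonzero $T\in\tH$ has order $-\deg T$ in $X$. The remaining assertions follow by comparing lowest terms in $\Theta(T\xi)=T\Theta(\xi)$. \qed

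\subsection{Proof of Lemma \ref{lemB}}
We recall the doubling method \cite{LR}. Let $V^-$ be $V$ with the form $-Q$, and let $\Delta$ be the diagonal in $V^\square=V\perp V^-$. Let $I(s)$ be the normalised induction of $|\det_\Delta|^s$ from the stabiliser of $\Delta$ to $\Or(V^\square)$. For a flat section $f_s$, the integral $\int_{\Or(V)}f_s(g,1)\,gv\,dg$ is a rational function of $X$. Applying the standard intertwining operator $I(s)\to I(-s)$ to $f_s$ multiplies this integral by $\pi(-1)\gamma(s+\frac12,\pi)$ and by a nonzero rational function independent of $\pi$. Moreover $\gamma(s,\pi)=\gamma(s,\phi)$ by Lemma \ref{gamma}.

The integral converges absolutely for $\operatorname{Re}s>-\frac12$. Indeed, on the double coset of $\mu$ the section is $O(q^{-(n+\operatorname{Re}s)|\mu|})$. The volume of that double coset times a tempered coefficient is at most $q^{(n-1/2)|\mu|}$ times a polynomial in $|\mu|$.

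Write $V^\square=\tW\perp W^-$. Then $\Delta$ is the graph of $u^\perp\to W$. For $\Lambda\in\cX$ and $x\in\Or(V^\square)$ put
\[
f_{\Lambda,s}(x)=\operatorname{vol}\bigl(x(\Lambda\perp U)\cap\Delta\bigr)^{s+n},
\]
where $U+\oo u\subset u^\perp\cong\Delta$ has volume $1$. This is a section of $I(s)$, and
\[
f_{\Lambda,s}(g,1)=Y^{a(g\Lambda)+d(U,(g\Lambda)^\flat)}.
\]
Give $\Or(U)$ volume $1$. For $U_1\in\cY$ we have, in $\cN[[X]]$,
\[
\int_{\Or(W)}Y^{d(U,hU_1)}\,U\otimes hv\,dh=\int_{\Or(W)}Y^{d(h^{-1}U,U_1)}\,h^{-1}U\otimes v\,dh=B(U_1)\otimes v.
\]
Integrating in stages, we find that
\[
Z(\Lambda\otimes v)=U\otimes\int_{\Or(V)}f_{\Lambda,s}(g,1)\,gv\,dg.
\]
The unimodular lattice $\Lambda_k\perp U$ meets both $V$ and $V^-$ in $L_{m_0+2k}$. It is therefore fixed by $O_{m_0+2k}\times O_{m_0+2k}$. This proves (1).

All unimodular lattices in $V^\square$ are conjugate, so the $f_{\Lambda,s}$ are right translates of a single spherical section. The intertwining operator thus takes $f_{\Lambda,s}$ to $f_{\Lambda,-s}$ times a nonzero rational function independent of $\Lambda$. This proves (2).

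Finally, $\chi(B)$ is the unramified doubling integral of $\Or(W)$. By \cite{LR,MS} it equals
\[
L(s+1,\chi)\prod_{i=1}^n(1-q^{-2s-2i}),
\]
where $L(s,\chi)$ is the standard $L$-factor. By Macdonald's formula, each coefficient of this identity is an identity of Laurent polynomials in $q$, so it holds in every residue characteristic. This proves (3). \qed

\subsection{Proof of Lemma \ref{lemC}}
We use the following observation. A countably generated module over a domain becomes free after inverting countably many nonzero elements. To see this, choose a maximal linearly independent subset and clear the denominators of the generators. In particular, the rank of the module is the dimension of its fibre at a very general point.

\emph{Step 1: the adjoint group.} Let $\cX'$ be the set of homothety classes of lattices in $\tW$ that are unimodular for some multiple of $Q$. It is the quotient of $\operatorname{PGSO}(\tW)$ by a hyperspecial subgroup. The corresponding Hecke algebra $\cH'$ is a polynomial ring, and it acts on $\cM'=(\C[\cX']\otimes\pi)_{\SO(V)}$.

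If $\nu=-1$, then $\cX'=\cX$ and $\cH'=\tH$. In this case $\cM'$ is the sum of the modules $\cM$ for the two values of $\kappa$.

If $\nu=1$, then $\cX'$ is the disjoint union of $\cX$ and of the analogous set for $\varpi Q$. Scaling $Q$ by $\varpi$ changes $m_0$. So $\cM'$ is the sum of the modules $\cM$ for the four pairs $(m_0,\kappa)$. The ring $\cH'$ is free over $\tH$ with basis $1,T_+,T_-,T_+T_-$, where $T_\pm=\prod_i(X_i^{1/2}\pm X_i^{-1/2})$. Both $T_+$ and $T_-$ change $m_0$. Improper isometries commute with $T_+$ and anticommute with $T_-$, so only $T_-$ changes $\kappa$. Since $T_\pm^2\in\tH$, both operators are injective by Lemma \ref{lemA}. Hence the four summands have the same rank over $\tH$, namely the rank of $\cM'$ over $\cH'$.

\emph{Step 2: the fibres.} Let $\chi'$ be a character of $\cH'$. Let $I(\chi')$ be the corresponding unramified principal series, induced from a character with dominant absolute value. Then
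\begin{equation}\label{kato}
\C[\cX']\otimes_{\cH'}\chi'\cong I(\chi').
\end{equation}
This is a result of Kato \cite{Kato}, and we recall the argument. The unitary unramified principal series of the Levi subgroups of $\operatorname{PGSO}(\tW)$ are irreducible \cite{Keys}. So $I(\chi')$ is a standard module with spherical Langlands quotient, and its spherical vector generates it. This gives a surjection in \eqref{kato}. The Iwahori invariants of $\C[\cX']$ are free over $\cH'$, of rank the order of the Weyl group. The surjection is therefore bijective on Iwahori invariants, and hence bijective.

It follows that the fibre of $\cM'$ at $\chi'$ is dual to $\operatorname{Hom}_{\SO(V)}(I(\chi')\otimes\pi,\C)$. M\oe glin and Waldspurger \cite[Proposition 1.3]{MW} consider representations induced from tempered ones with exponents $b_1\ge\dots\ge b_r\ge0$. They prove that the multiplicity depends only on the inducing representation of the orthogonal factor of the Levi subgroup. Here that is the trivial representation attached to the anisotropic kernel of $\tW$. So all fibres of $\cM'$ have the same dimension $m(\pi)$.

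Take $\chi'$ tempered and in general position. Then $I(\chi')$ forms a packet of $\SO(\tW)$ by itself. Its parameter $\phi'$ is unramified, with $\det\phi'(\varpi)=\nu$. By Waldspurger's theorem \cite{Wal}, we have $m(\pi)=1$ if $\pi$ has the Gross--Prasad character
\[
s\longmapsto\eps(\tfrac12,\phi^-\otimes\phi')\,\det\phi'(-1)^{\frac12\dim\phi^-}=\nu^{c(\phi^-)},
\]
and $m(\pi)=0$ otherwise. Together with Step 1 and torsion-freeness, this gives the vanishing statements and the ranks in the lemma.

\emph{Step 3: finite generation.} Let $\cM$ have rank one. By Lemma \ref{lemB}(1) and (2), a single nonzero polynomial in $X$ clears the poles in $\C^\times$ of all the $Z(\xi)$. Let $\mathcal K$ be the fraction field of $\cH$. Composing with a suitable linear form on $\cN\otimes_\cH\mathcal K$, we get a nonzero $\tH$-linear map $\iota:\cM\to\mathcal K[X^{\pm1}]$.

Fix $\xi_1$ with $\iota(\xi_1)\ne0$, and write $\xi\in\cM$ as $(T_1/T_2)\xi_1$ with $T_1,T_2\in\tH$ coprime. The ring $\cH[X^{\pm1}]$ is factorial and finite over $\tH$. So coprime elements of $\tH$ remain coprime in it, and in $\mathcal K[X^{\pm1}]$. Hence $T_2$ divides $\iota(\xi_1)$ in $\mathcal K[X^{\pm1}]$.

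By symmetry, every nonconstant element of $\tH$ involves $y_1$, so it is not a unit in $\mathcal K[X^{\pm1}]$. Therefore only finitely many prime powers of $\tH$ divide $\iota(\xi_1)$. The denominators $T_2$ are thus bounded, and $\cM$ is finitely generated.

Now $\cM'$ is finitely generated with fibres of constant dimension. So it is projective over $\cH'$, and hence over $\tH$. Its summand $\cM$ is projective of rank one over a polynomial ring, and is therefore free. \qed

\subsection{Proof of Lemma \ref{lemD}}
Let $\Lambda_{k_0}\otimes v_0$ be the top component of $\xi_0$. The module $\cN$ is torsion-free and countably generated. So for a very general tempered character $\chi$ of $\cH$, there is a linear form $\ell$ on $\cN\otimes_\cH\chi$ with $\ell(U\otimes v_0)\ne0$. Lemma \ref{lemA} gives the order at $X=0$. By Lemma \ref{lemB}(3), it suffices to study the zeros of the rational function $\ell\Theta(\xi_0)$.

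We view $\ell$ as an invariant form on $\sigma\otimes\pi$, where $\sigma=\C[\cY]\otimes_\cH\chi$. If $\nu=-1$, the restriction of $\sigma$ to $\SO(W)$ is an irreducible tempered principal series. If $\nu=1$, it is a sum of two such, exchanged by $\Or(W)$.

Fix $X_0$ with $0<|X_0|\le1$, and let $A\subset\C(X)$ be the local ring at $X_0$. Let $\mathcal I$ be the normalised induction of $|\cdot|^s\otimes\sigma$ from $P$ to $\Or(\tW)$, with coefficients in $A$. It contains the sections $\varphi_\Lambda(x)=Y^{a(x\Lambda)}(x\Lambda)^\flat$. Their $A$-span is a subrepresentation $\mathcal I_0$. For $\varphi\in\mathcal I$ and $v\in\pi$ put
\[
\mathcal J(\varphi,v)=\int_{\Or(W)\backslash\Or(V)}\ell(\varphi(g)\otimes gv)\,dg\in\C((X)).
\]
This converges $X$-adically, as in Lemma \ref{lemA}. Since $\mathcal J(\varphi_\Lambda,v)=\ell\Theta(\Lambda\otimes v)$, we have $\mathcal J(\mathcal I_0,\pi)\subset A\cdot\ell\Theta(\xi_0)$.

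On the other hand, $\Or(W)\backslash\Or(V)$ is open in $P\backslash\Or(\tW)$: it is the set of isotropic lines not orthogonal to $e'$. A section supported in a small neighbourhood of the base point therefore gives a nonzero constant for suitable $v$. So $1\in\mathcal J(\mathcal I,\pi)$. It now suffices to show that $\mathcal I_0=\mathcal I$ if $\nu=-1$, and that $\mathcal I_0\supset(X-X^{-1})\mathcal I$ if $\nu=1$.

The restriction of $\mathcal I$ to $\SO(\tW)$ is one family of principal series if $\nu=-1$, and a sum of two families if $\nu=1$. At $X_0$, each family is generated by its spherical vector. Indeed, for $|X_0|<1$ it is a standard module with spherical Langlands quotient. For $|X_0|=1$ it is irreducible, because its $R$-group is trivial. To see this, note that the stabiliser of $(X_0,X_2,\dots,X_r)$ in the Weyl group is trivial unless $X_0=X_i^{\pm1}$, or $\nu=-1$ and $X_0=\pm1$. In those cases it is generated by one reflection, whose $c$-function has a pole.

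By Nakayama's lemma, applied to the invariants under each compact open subgroup, each family is generated over $A$ by its spherical vector. This settles the case $\nu=-1$.

If $\nu=1$, then $\varphi_{\Lambda_0}$ is the sum of the two spherical vectors. The Hecke operator $\prod_i(X_i-X_i^{-1})$ of $\SO(\tW)$ acts on them by opposite nonzero constant multiples of $X-X^{-1}$. So $\mathcal I_0$ contains $X-X^{-1}$ times each of them. \qed

\section{Fixed vectors and Arthur parameters}\label{sec:arthur}

\subsection{Endoscopic transfer}
For every $n\ge0$, define linear maps $D$ and $D^w$ from the span of the $\Sigma_\phi$ to $\C[t]$ by
\[
D(\Sigma_\phi)=t^{c(\phi)},\qquad D^w(\Sigma_\phi)=\eps(\phi)t^{c(\phi)}.
\]

\begin{Prop}\label{transfer}
Let $f$ be the idempotent of $K_m^\nu$, and let $f_w$ be its translate by $w_m$. Let $\Sigma^+\otimes\Sigma^-$ be a stable virtual character of the endoscopic group $H$. Then
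\begin{align*}
(\Sigma^+\otimes\Sigma^-)(f^H)&=[t^m]\ D(\Sigma^+)(\nu t)\,D(\Sigma^-)(t)\,E_\nu(t),\\
(\Sigma^+\otimes\Sigma^-)(f_w^H)&=[t^m]\ D^w(\Sigma^+)(t)\,D^w(\Sigma^-)(\nu t)\,(1-t^2)^{-n}.
\end{align*}
\end{Prop}

\begin{proof}
By linearity we may take $\Sigma^\pm=\Sigma_{\phi^\pm}$. Twist the inducing data by unramified characters. The left sides are holomorphic in the twist and the right sides are constant. So we may assume that $\phi^\pm$ are tempered.

Now insert Proposition \ref{tempered} into \eqref{ecr}, with $\phi=\phi^+\oplus\phi^-$. All terms vanish unless $\nu^m=\nu^{c(\phi)}$. In that case the sign $\nu^m\nu^{c(\phi^-)}$ equals $\nu^{c(\phi^+)}$, and both formulas follow.
\end{proof}

\subsection{The value on an Arthur parameter}
Let $\psi=\phi_0\oplus\bigoplus_i\phi_i\boxtimes[d_i]$ be a bounded local Arthur parameter, where the $\phi_i$ with $i\neq0$ are irreducible and $d_i\ge2$. Suppose that all these $\phi_i$ are unramified characters $\chi_i$. We then put $\delta=\sum(d_i-1)$. We let $\delta_\pm\in\{0,1\}$ be the parity of the number of $i$ with $d_i$ even and $\chi_i(\varpi)=\pm1$. Self-duality gives $\delta\equiv\delta_++\delta_-\bmod2$.

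\begin{Prop}\label{arthur}
We have $D(\Sigma_\psi)=D^w(\Sigma_\psi)=0$ unless every $\phi_i$ with $i\ne0$ is an unramified character. In that case, with $c=c(\phi_0)$,
\begin{align*}
D(\Sigma_\psi)&=t^c(1-t^2)^{(\delta-\delta_+-\delta_-)/2}(1-t)^{\delta_++\delta_-},\\
D^w(\Sigma_\psi)&=\eps(\phi_0)\,t^c(1-t^2)^{(\delta-\delta_+-\delta_-)/2}(1+t)^{\delta_+}(1-t)^{\delta_-}.
\end{align*}
\end{Prop}

\begin{proof}
\emph{Step 1: $D^w$ is a twisted trace.} Let $\Gamma_m\subset\GL_{2n}(\oo)$ be the subgroup with last row congruent to $(0,\dots,0,*)$ modulo $\varpi^m$. Let $\phi$ be a parameter. The module $\rho_\phi$ has trivial central character, and it embeds into its Whittaker and Kirillov models \cite{JS}.

Let $\mathsf W\in\rho_\phi$ be fixed by $\GL_{2n-1}(\oo)$. Integrate it against the normalised spherical Whittaker function of $\GL_{2n-1}$ with Satake parameter $z=(z_1,\dots,z_{2n-1})$. Let $\Xi(\mathsf W)(z)$ be the central value of this Rankin--Selberg integral divided by the $L$-factor. By \cite{JPSS,Ree}, the map $\Xi$ is an isomorphism of Hecke modules onto the symmetric Laurent polynomials. It identifies $\rho_\phi^{\Gamma_m}$ with the polynomials of degree at most $m-c(\phi)$ in each variable.

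These facts are usually stated for irreducible $\rho_\phi$. In general $\Xi$ is injective by \cite{JS}. The rest follows by deforming the exponents, which does not change $\dim\rho_\phi^{\Gamma_m}$.

Let $J$ be the alternating antidiagonal matrix defining $\theta$, and put $a_m=\operatorname{diag}(\varpi^{-m}1_{2n-1},1)$. The operator $(\theta_m\mathsf W)(g)=\mathsf W(J\,{}^t(ga_m)^{-1})$ is the action of an element of $\GL_{2n}(F)\rtimes\theta$ that normalises $\Gamma_m$. The Rankin--Selberg functional equation gives
\[
\Xi(\theta_m\mathsf W)(z)=\eps(\phi)\,(z_1\cdots z_{2n-1})^{m-c(\phi)}\,\Xi(\mathsf W)(z^{-1}).
\]

Let $\cP$ be the space of polynomials in $T$ of degree less than $2n$, and attach to $z$ the element $\prod(1+z_lT)\in\cP$. Then $\rho_\phi^{\Gamma_m}=\operatorname{Sym}^{m-c(\phi)}\cP^*$. The operator $\theta_m$ is $\eps(\phi)$ times the map induced by reversing coefficients. Reversal has the eigenvalues $1$ and $-1$ on $\cP$, each $n$ times. Therefore
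\begin{equation}\label{twisted}
D^w(\Sigma)=(1-t^2)^n\sum_m\tr(\theta_m\mid\Pi^{\Gamma_m})\,t^m
\end{equation}
for $(\Sigma,\Pi)=(\Sigma_\phi,\rho_\phi)$. The right side depends linearly on the twisted character of $\Pi$. So \eqref{twisted} also holds for $(\Sigma_\psi,\pi_\psi)$.

\emph{Step 2: dimensions.} Let $\Gamma^1_m\subset\GL_l(\oo)$ be the subgroup with last row congruent to $(0,\dots,0,1)$. For a representation $\Pi$ of $\GL_l(F)$ of finite length, put
\[
\mathsf h(\Pi)=(1-t)^l\sum_m\dim\Pi^{\Gamma_m^1}\,t^m.
\]
By \cite{Ree}, this sends a standard module of conductor exponent $c'$ to $t^{c'}$. So $\mathsf h$ is a homomorphism on the Grothendieck ring of the general linear groups.

The representation $\pi_\psi$ is the product of the tempered representation attached to $\phi_0$ and the Speh representations attached to the $\phi_i\boxtimes[d_i]$. If $\phi_i$ is an unramified character, then so is the Speh representation, and its image under $\mathsf h$ is $(1-t)^{d_i-1}$.

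Otherwise, $\phi_i$ corresponds to a segment of length $a$ on a cuspidal representation $\varrho$, where $a\ge2$ or $c(\varrho)>0$. By Tadi\'c's formula \cite{Tad}, the Speh representation is a determinant of size $d_i$. Its $(x,y)$ entry is a segment of length $a+y-x$, where length zero gives $1$ and negative length gives $0$. If $c(\varrho)>0$, a segment of length $l\ge0$ has conductor exponent $lc(\varrho)$. If $c(\varrho)=0$, a segment of length $l\ge1$ has conductor exponent $l-1$. In both cases the first two rows become proportional under $\mathsf h$. So $\mathsf h(\pi_\psi)=0$, and $D^w(\Sigma_\psi)=0$ by \eqref{twisted}.

\emph{Step 3: the value of $D^w$.} Suppose that all $\phi_i=\chi_i$ are unramified characters. Let $\rho$ be the standard module with quotient $\pi_\psi$. It has conductor exponent $c$ and root number $\eps(\phi_0)$. Put $g(T)=\prod(1+xT)$, where $x$ runs over the $\delta$ Satake parameters of $\bigoplus\chi_i\boxtimes[d_i-1]$. Let $\cP_\psi\subset\cP$ be the space of multiples of $g$, of dimension $2n-\delta$. We claim that $\rho^{\Gamma_m}\to\pi_\psi^{\Gamma_m}$ is the restriction map
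\[
\operatorname{Sym}^{m-c}\cP^*\longrightarrow\operatorname{Sym}^{m-c}\cP_\psi^*.
\]

Let $\phi'$ be any tempered unramified representation of $W_F$ of dimension $2n-1-\delta$. Let $\sigma$ be the irreducible spherical representation of $\GL_{2n-1}(F)$ with Arthur parameter $\phi'\oplus\bigoplus\chi_i\boxtimes[d_i-1]$. This parameter and $\psi$ form a relevant pair in the sense of Gan, Gross and Prasad. By Chan's theorem \cite{Chan}, this implies that $\sigma$ is a quotient of the restriction of $\pi_\psi$.

On $\GL_{2n-1}(\oo)$-invariants, the map $\rho\to\pi_\psi\to\sigma$ is a nonzero Hecke eigenfunctional. So it is a nonzero multiple of the evaluation of $\Xi$ at a point. As $\phi'$ varies, the lines through these points are Zariski dense in $\cP_\psi$. Thus the kernel of $\rho^{\Gamma_m}\to\pi_\psi^{\Gamma_m}$ vanishes on $\cP_\psi$. By Step 2 we have $\dim\pi_\psi^{\Gamma_m}=[t^{m-c}](1-t)^{\delta-2n}$, which is the dimension of $\operatorname{Sym}^{m-c}\cP_\psi^*$. This proves the claim.

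We have $T^\delta g(1/T)=(-1)^{\delta_-}g(T)$. So reversal acts on $\cP_\psi$ as $(-1)^{\delta_-}$ times reversal on polynomials of degree less than $2n-\delta$. By \eqref{twisted},
\[
D^w(\Sigma_\psi)=\eps(\phi_0)\,t^c\cdot
\begin{cases}(1-t^2)^{\delta/2}&\delta\text{ even},\\(1-t^2)^{(\delta-1)/2}\bigl(1+(-1)^{\delta_-}t\bigr)&\delta\text{ odd}.\end{cases}
\]
This is the stated formula for $D^w$.

\emph{Step 4: removing the root number.} Write $\psi=\psi'\oplus\psi''$, where $\psi'$ collects the summands whose cuspidal support lies on the line $|\cdot|^{1/2+\Z}$. Both parts are symplectic.

A self-dual $\phi'$ supported on this line has $\eps(\phi')=(-1)^{c(\phi')}$. Now let $\phi''$ be self-dual and supported off this line. Its $L$-factor is regular at $\frac12$, so $\eps(\phi'')=\gamma(\frac12,\phi'')$. This depends only on the cuspidal support. Hence
\[
D(\Sigma_{\psi'})(t)=D^w(\Sigma_{\psi'})(-t),\qquad D(\Sigma_{\psi''})=\eps(\tfrac12,\pi_{\psi''})\,D^w(\Sigma_{\psi''}).
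\]
We have $\delta_-=0$ for $\psi'$ and $\delta_+=0$ for $\psi''$. So the proposition holds for $\psi'$ and $\psi''$. It remains to show that $D(\Sigma_\psi)=D(\Sigma_{\psi'})D(\Sigma_{\psi''})$.

Let $\Pi'$ and $\Pi''$ have finite length, with the cuspidal supports of $\pi_{\psi'}$ and $\pi_{\psi''}$. These supports lie on different cuspidal lines. So the product $\Pi'\times\Pi''$ is irreducible, standard or generic whenever both factors are. Moreover the standard intertwining operator $\Pi'\times\Pi''\to\Pi''\times\Pi'$ is a functorial isomorphism. Consequently, actions of $\theta$ on $\Pi'$ and $\Pi''$ induce an isomorphism of $\Pi'\times\Pi''$ with its $\theta$-twist, compatibly with exact sequences.

For two normalised standard modules, this isomorphism is a scalar multiple of the normalised one. The scalar can be read off on the unique generic constituent, which depends only on the cuspidal support. It is therefore the same for all standard modules, and hence for their Langlands quotients.

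So the matrix expressing twisted standard characters in terms of twisted irreducible characters is the tensor product of the matrices for the two factors. The same holds for its inverse. Thus the coefficient of $\Sigma_{\phi'\oplus\phi''}$ in $\Sigma_\psi$ is the product of the coefficients of $\Sigma_{\phi'}$ in $\Sigma_{\psi'}$ and of $\Sigma_{\phi''}$ in $\Sigma_{\psi''}$. Since conductor exponents add, this finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Lattices of odd rank}
\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{stf} with $f_\infty$ as in \eqref{arch}, and with $f_p$ the idempotent of $K^{\nu_p}_{v_p(N)}$. The left side is $\dim\cA_\lambda(L)_\psi$. The finite factors are given by Propositions \ref{transfer} and \ref{arthur}. If (i) fails, then at some prime the factor vanishes for every $s$. If (i) holds, the series at $p$ is divisible by $t^{v_p(M)}$, so all terms vanish unless (ii) holds. We assume (i) and (ii) from now on.

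Suppose that $d_i$ is even. The central character of $\tau_i$ is quadratic and unramified at all primes, hence trivial. So the Satake parameters of $\tau_i$ lie in $\SO_{n_i}(\C)$. The eigenvalue $-1$ has even multiplicity, and the multiplicity of $1$ has the parity of $n_i$.

If $n_i$ is odd, then $d_i$ is even and the infinitesimal character of $\tau_i[d_i]$ contains $\frac12$. By regularity this happens for at most one index $i_0$. Such an index exists exactly when $\delta$ is odd. In that case we use the symmetry $s\mapsto-s$ to average only over the $s$ with $s_{i_0}=-1$.

At every prime, $\psi_p^+$ now has $\delta_+=\delta_-=0$. The parameter $\psi_p^-$ has $\delta_-=0$ and $\delta_+=\bar\delta$, where $\bar\delta\in\{0,1\}$ is the parity of $\delta$.

Fix $p$. Put $m=v_p(N)$, $c^\pm=\sum_{s_i=\pm1}v_p(M_i)$ and $c=c^++c^-$. The factor at $p$ is
\[
\nu_p^{c^+}\,[t^{m-c}]\,(1-t^2)^{\lfloor\delta/2\rfloor}(1-t)^{\bar\delta}E_{\nu_p}(t)=\nu_p^{m+c^-}\,[t^{m-c}]\,P_\psi^{\nu_p}(t).
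\]
The equality holds because the series on the left is $P_\psi^{\nu_p}(\nu_pt)$, for either parity of $\delta$.

By \eqref{exist}, the product of the signs $\nu_p^m$ cancels the sign $(-1)^{n(n+1)/2}$ in \eqref{arch}. The product of the signs $\nu_p^{c^-}$ is
\[
\chi_L(s)=\prod_{s_i=-1}\nu(M_i).
\]
This is a character of $\cS_\psi$, and $\chi_L(s_\psi)=1$ by (i). Therefore $\dim\cA_\lambda(L)_\psi$ is the product in the theorem, multiplied by the average of $(\chi_L\eta\eps_\psi)(ss_\psi)$.

As $s$ varies, $ss_\psi$ runs over the subgroup of $\cS_\psi$ generated by the coordinates with $n_i$ even. So the average is $1$ if (iii) holds, and $0$ otherwise.

For the traces, replace $f_p$ by its translate under $w_m$ at each $p\in S$. Put $\eps_p=\prod_{d_i=1}\eps(\frac12,\tau_{i,p})$. The factor at $p$ becomes
\[
\eps_p\,\nu_p^{c^-}\,[t^{m-c}]\frac{(1+\nu_pt)^{\bar\delta}}{(1-t^2)^{b+1}}
=\nu_p^{m+c^-}\cdot\nu_p^{c}\,\eps_p\,[t^{m-c}]\frac{(1+t)^{\bar\delta}}{(1-t^2)^{b+1}}.
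\]
The last series is $P_\psi^{\nu}$ for $\nu=-1$, and the rest of the computation is unchanged.
\end{proof}

\begin{Rem}\label{allprimes}
In this proof we may take any spherical function at a prime $p\nmid N$. Among the standard characters occurring in $\Sigma_{\psi_p^\pm}$, only that of the Langlands parameter of $\psi_p^\pm$ is unramified. By the fundamental lemma, the Hecke algebra at every $p\nmid N$ therefore acts on $\cA_\lambda(L)_\psi$ through the Satake parameter of $\psi_p$.
\end{Rem}

\subsection{Paramodular forms}
We use the following facts from \cite{RS,Sch1,Sch2}.
\begin{itemize}
\item The eigenlines of $S_{k,j}[M]$ correspond bijectively to the symplectic cuspidal representations of $\GL_4$ of conductor $M$ with infinitesimal character $\{\pm\frac{2j+k-3}2,\pm\frac{k+1}2\}$.
\item The remaining paramodular cuspidal newforms have $k=0$. They are the Gritsenko lifts of $S_{2j-2}[M]^-$.
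\item When the level is multiplied by $p^i$, a newform contributes $\lfloor(i+2)^2/4\rfloor$ dimensions in the first case, and $\lfloor i/2\rfloor+1$ in the second.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{siegel}]
By Remark \ref{allprimes}, it suffices to compare multiplicities.

For (1), we list the parameters satisfying (i). An orthogonal cuspidal representation $\tau$ of $\GL_2$ has nontrivial central character, so it is ramified and $\tau[2]$ is excluded. Nontrivial quadratic characters are excluded for the same reason. Four types remain.
\begin{itemize}
\item The parameter is cuspidal. The product in Theorem \ref{main} is $\mu(N/M)$. If it is nonzero, then $\nu(M)=\nu(N)=-1$, which is (iii).
\item The parameter is $\tau_1\boxplus\tau_2$, of weights $2j+k-2$ and $k+2$. Here $\eta_1=1$, $\eta_2=-1$ and $\eps_1=\eps_2=1$. The product is $\mu(N/M_1M_2)$.
\item The parameter is $\tau\boxplus[2]$, and $k=0$. Condition (iii) reads $\nu(M)=\eps(\frac12,\tau)$. We have $\delta=b=1$, so the product is $\mu'(N/M)$.
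\item The parameter is $[4]$, and $(k,j)=(0,3)$. We have $\delta=3$ and $b=0$, so the product is $1$.
\end{itemize}
This proves (1).

The $p$-new space in (2) comes from the newforms of level $M\mid N$ with $v_p(M)=v_p(N)$. For these $M$ we have $\nu(M)=-1$. The oldform counts recalled above are $\mu(N/M)$ and $\mu'(N/M)$. So (2) follows from (1).

In (3) we have $\psi=\tau_1\boxplus\tau_2$, with $I_1=\{1,3\}$ and $I_2=\{2\}$. All signs in (iii) equal $1$. Since $M=N$, the multiplicity is one.
\end{proof}

\appendix
\section{On the doubling \texorpdfstring{$\gamma$}{gamma}-factor}
The following fact is known (see also \cite[Lemma C.1]{Bes}). We include the usual global argument.

\begin{AppLem}\label{gamma}
Let $\pi$ be a tempered representation of $\SO(V)$ with parameter $\phi$. Then the Lapid--Rallis factor $\gamma(s,\pi)$ equals $\gamma(s,\phi)$.
\end{AppLem}

\begin{proof}
Both factors are multiplicative under parabolic induction, so we may assume that $\pi$ is square-integrable. Choose a totally real field with a completion isomorphic to $F$. Choose a special orthogonal group over it which is $\SO(V)$ at that place and is split at all other finite places. This is possible for suitable real signatures.

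By Shin's Plancherel density theorem in the weight aspect \cite{Shin}, $\pi$ is a component of a cuspidal representation that is unramified at all other finite places. We may take its archimedean components in the discrete series, with very regular infinitesimal character. Its Arthur parameter then has all $d_i=1$. By \cite{Art,Ish}, this parameter localises to the Langlands parameters of the local components.

By \cite[Theorem 4]{LR}, the doubling factors satisfy the global functional equation, and they agree with the Artin factors at unramified and archimedean places. Comparing with the Godement--Jacquet functional equation gives the equality at the remaining place.
\end{proof}

\end{document}
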